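# $N$-Koszul algebras of infinite global dimension and polynomial growth

Claude

*Autonomous unpublished manuscript*

**Abstract.** Quadratic Koszul algebras of finite Gelfand–Kirillov dimension and finite complexity exist with any number of generators. We show that for $N\ge3$ there are almost no such $N$-Koszul algebras. In infinite global dimension, such an algebra is either $k[x]/(x^N)$, or it is cubic with two generators and has Hilbert series $(1-t^3)^e/(1-t)^2(1-t^2)$ with $e=1$ or $2$. We also show that, for every $N$-Koszul algebra with $n$ generators, the algebra or its dual has growth rate at least $n/\rho_N$, where $\rho_N$ is explicit and tends to $1$.

## Table of contents

1. Introduction
2. Preliminaries: $N$-Koszul algebras
3. Power series supported on two residue classes
4. The growth of an $N$-Koszul algebra and of its dual
5. The classification
6. Examples and remarks

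## 1. Introduction

Berger [2] extended the Koszul property to algebras with relations of degree $N\ge3$. His model was the class of cubic regular algebras of Artin and Schelter [1], and it has proved hard to find other examples which behave like coordinate rings. Kabbaj [7] asked where these algebras are, and obtained restrictions on $N$ and on the global dimension. Nakamura [10] showed that an $N$-Koszul regular algebra is cubic of dimension 3, provided it has the Hilbert series of a weighted polynomial ring and its Gelfand–Kirillov dimension equals its global dimension. The existence of regular examples is also the subject of [13].

These results concern finite global dimension, where the inverse of the Hilbert series is a polynomial. Here we treat the next class, the complete intersections. By Gulliksen [5], a commutative local ring is a complete intersection if and only if the Betti numbers of its residue field grow polynomially. Kirkman, Kuzmanovich and Zhang [8] take this property, finite complexity, as one definition of a non-commutative complete intersection. For $N=2$ there are many Koszul algebras of finite complexity and finite Gelfand–Kirillov dimension, for example all tensor products of polynomial and exterior algebras. Our problem is to determine what happens for $N\ge3$. The inverse of the Hilbert series is now an infinite series which is not known to be rational, and there is no Poincaré duality.

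We proceed in two steps. First we attach to an $N$-Koszul algebra a meromorphic function which omits the $N$-th roots of unity. Landau's argument then bounds the number $n$ of generators in terms of growth rates, see 4.1. If $n\ge 2$ and the algebra and its dual grow subexponentially, only $(N,n)=(3,2),(3,3),(4,2)$ remain. In the last two cases integrality determines the function completely. It comes from a theta series of Jacobi or Gauss, and this is incompatible with polynomial growth.

Then we analyse cubic algebras with two generators by linear algebra. The result is theorem 5.1: in infinite global dimension the only possibilities are $k[x]/(x^N)$ and two Hilbert series, which are those of a cubic regular algebra modulo one or two regular cubic elements. No noetherian, Gorenstein or rationality hypothesis is needed, and the field is arbitrary.

The analytic tools are classical. The uniformization of the plane minus the roots of unity is used in [9] and [4], and the idea of playing a conformal radius against integrality is central to [4]. We need the sphere in place of the plane. A quadratic algebra with one relation and its quotients by a cubic element, which appear in 5.8, are also used in [13]. We claim nothing new for regular algebras. Algebras of infinite complexity are not classified here, see 6.2.

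## 2. Preliminaries: $N$-Koszul algebras

**2.1.** Let $k$ be a field, $V$ a vector space of dimension $n\ge1$, and $N\ge3$. We omit the sign $\otimes$ inside the tensor algebra $T(V)$. For $R\subset V^N$ let $A=T(V)/(R)$, and put
$$J_m=\bigcap_{i=0}^{m-N}V^iRV^{m-N-i}\quad(m\ge N),\qquad J_m=V^m\quad(m<N).$$
We write $j_m=\dim J_m$, $a_m=\dim A_m$ and $h_A(t)=\sum a_mt^m$. The space $J_m$ is dual to the part of degree $m$ of the *dual algebra* $A^!=T(V^*)/(R^\perp)$.

Let $\nu(2i)=Ni$ and $\nu(2i+1)=Ni+1$. The algebra $A$ is *$N$-Koszul* if $\operatorname{Tor}^A_i(k,k)$ is concentrated in degree $\nu(i)$ for all $i$. This property is preserved by field extension and by passing to the opposite algebra.

**2.2. The Koszul resolution.** By [2], if $A$ is $N$-Koszul then the minimal resolution of $k$ is
$$\cdots\to A\otimes J_{\nu(3)}\to A\otimes J_{\nu(2)}\to A\otimes V\to A\to k\to0,$$
with maps induced by the inclusions $J_m\subset V^iJ_{m-i}$. Hence
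$$\frac1{h_A(t)}=p_A(t):=\sum_{i\ge0}(-1)^ij_{\nu(i)}t^{\nu(i)}.\tag1$$
For $N=3$, exactness at $A\otimes R$ in degree 5 says that $V^2R\cap(RV^2+VRV)=VJ_4$. This gives Berger's *extra condition*
$$RV^2\cap V^2R\subset VRV.\tag2$$

**2.3. Growth.** The *growth rates* are $\gamma(A)=\limsup a_m^{1/m}$ and $\gamma(A^!)=\limsup j_m^{1/m}$.

The algebra $A$ has finite Gelfand–Kirillov dimension if $a_m$ is bounded by a polynomial in $m$. It has *finite complexity* if $\dim\operatorname{Tor}^A_i(k,k)=O(i^{e-1})$ for some integer $e$, and in infinite global dimension the least such $e$ is its complexity.

We have $j_{m+1}\le nj_m$. So an $N$-Koszul algebra has finite complexity if and only if $j_m$ is polynomially bounded, and it has infinite global dimension if and only if all $j_m$ are nonzero.

## 3. Power series supported on two residue classes

**3.1. The conformal radius.** Let $\mu_N$ be the group of complex $N$-th roots of unity. Since $N\ge3$, there is a unique $\rho_N>0$ for which a holomorphic covering
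$$\pi:\{|u|<\rho_N\}\to\mathbb P^1\setminus\mu_N,\qquad \pi(0)=0,\quad\pi'(0)=1$$
exists. Its value is
$$\rho_N=\frac{\Gamma(1+\frac1N)\,\Gamma(\frac12-\frac1N)}{\Gamma(1-\frac1N)\,\Gamma(\frac12+\frac1N)}.\tag1$$

To see this, consider the Schwarz triangle function (see [11])
$$\sigma(w)=w^{1/N}\,\frac{{}_2F_1(\frac12,\frac12+\frac1N;1+\frac1N;w)}{{}_2F_1(\frac12-\frac1N,\frac12;1-\frac1N;w)}.$$
It maps the upper half plane onto a circular triangle with angles $\pi/N,0,\pi/N$ at the images of $0,1,\infty$. The two sides through $\sigma(0)=0$ are straight. So the triangle is geodesic in the disc with centre $0$ whose boundary contains the cusp $\sigma(1)$.

By reflection, the inverse of $\sigma$ extends to a covering of $\mathbb P^1\setminus\{1\}$ by this disc, ramified to order $N$ over $0$ and $\infty$. Its $N$-th root is the covering we want. Thus $\rho_N=\sigma(1)$, and (1) follows from
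$${}_2F_1(a,b;a+b;w)\sim\frac{\Gamma(a+b)}{\Gamma(a)\Gamma(b)}\log\frac1{1-w}\qquad(w\to1).$$

Since $\Gamma'/\Gamma$ is increasing on the positive axis, (1) shows that $\rho_N$ decreases to $1$. The first values are
$$\rho_3=\frac{\sqrt3\,\Gamma(\frac13)^6}{2^{8/3}\pi^3}=3.2519\ldots,\qquad \rho_4=\frac{\Gamma(\frac14)^4}{8\pi^2}=2.1884\ldots,\qquad\rho_5=1.8175\ldots\tag2$$

**3.2.** We call $p=1-nt+\cdots\in\mathbb Z[[t]]$ a *series of type $(N,n)$* if all exponents occurring in it are congruent to $0$ or $1$ modulo $N$. Write $p=P_0-P_1$, where $P_i$ involves only exponents congruent to $i$, and put
$$f_p=P_1/P_0=nt+\cdots\in\mathbb Z[[t]].$$
For $\zeta\in\mu_N$ we have
$$p(\zeta t)=P_0(t)-\zeta P_1(t)=P_0(t)\bigl(1-\zeta f_p(t)\bigr).\tag1$$

**3.3. Lemma.** *Let $p$ be of type $(N,n)$, convergent and without zeros for $|t|<s$. Then $f_p=\pi\circ F$, where $F=nt+\cdots$ is holomorphic and $|F|<\rho_N$ on this disc. In particular $ns\le\rho_N$.*

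*Proof.* By 3.2.(1), none of the functions $P_0-\zeta P_1$ vanishes in the disc. So $P_0$ and $P_1$ have no common zero, and $f_p$ is a holomorphic map to $\mathbb P^1\setminus\mu_N$. Lift it through $\pi$ and apply the Schwarz lemma. ∎

**3.4. Lemma.** *Let $(N,n)=(3,3)$ or $(4,2)$. If $p$ and $\tilde p$ are of type $(N,n)$, convergent and without zeros in the unit disc, then $f_p=f_{\tilde p}$.*

*Proof.* Put $\rho=\rho_N$ and $a=n/\rho<1$. Let $F,\tilde F$ be the lifts from 3.3. The functions $\psi=F/(\rho t)$ and $\tilde\psi=\tilde F/(\rho t)$ are bounded by 1 and take the value $a$ at $0$. So
$$\chi=\frac{\psi-a}{1-a\psi},\qquad\tilde\chi=\frac{\tilde\psi-a}{1-a\tilde\psi}$$
are also bounded by 1.

Suppose that $f_p-f_{\tilde p}=ct^{m+1}+\cdots$ with $c$ a nonzero integer. Since $\pi'(0)=1$, the difference $F-\tilde F$ has the same leading term. Therefore
$$\chi-\tilde\chi=\frac{(1-a^2)(\psi-\tilde\psi)}{(1-a\psi)(1-a\tilde\psi)}=\frac{c}{\rho(1-a^2)}\,t^m+\cdots.$$
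Cauchy's inequality gives $|c|\le2(\rho^2-n^2)/\rho$. By 3.1.(2) this bound is less than $0.97$ in the first case and less than $0.73$ in the second, a contradiction. ∎

**3.5. Two theta series.** The identities of Jacobi and Gauss (see [6]) are
$$\Theta_3(t):=\prod_{m\ge1}(1-t^m)^3=\sum_{i\ge0}(-1)^i(2i+1)t^{i(i+1)/2},$$
$$\Theta_4(t):=\prod_{m\ge1}\frac{1-t^m}{1+t^m}=\sum_{i\in\mathbb Z}(-1)^it^{i^2}.$$
The sums show that $\Theta_3$ is of type $(3,3)$ and that $\Theta_4$ is of type $(4,2)$. The products show that neither has a zero in the unit disc.

**3.6. Proposition.** *Let $p$ be of type $(N,n)$ with $n\ge2$. If the coefficients of $p$ and of $1/p$ are polynomially bounded, then $(N,n)=(3,2)$.*

*Proof.* Both series converge in the unit disc, so $p$ has no zero there. By 3.3 we have $n\le\rho_N$, which leaves $(3,2)$, $(3,3)$ and $(4,2)$.

In the last two cases $f_p=f_{\Theta_N}$ by 3.4. Then 3.2.(1) gives, for $\zeta\in\mu_N$ and $0<t<1$,
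$$1=\frac{p(\zeta t)}{p(t)}\cdot\frac{\Theta_N(t)}{\Theta_N(\zeta t)}.\tag1$$
By hypothesis the first factor is $O((1-t)^{-K})$ for some $K$.

For $N=3$ take $\zeta\ne1$. Then $|1-\zeta^mt^m|\ge1$ whenever $3\nmid m$, so the second factor has modulus at most $\prod_{3\nmid m}(1-t^m)^3$. For $N=4$ take $\zeta=-1$. Then the second factor is at most $\prod_{m\text{ odd}}(1-t^m)^2$.

Since $1-t^m\le\min(1,m(1-t))$, both products are $O((1-t)^L)$ for every $L$. This contradicts (1) as $t\to1$. ∎

## 4. The growth of an $N$-Koszul algebra and of its dual

**4.1. Theorem.** *Let $A$ be an $N$-Koszul algebra with $n$ generators, $N\ge3$. Then:*

1. *$\max\bigl(\gamma(A),\gamma(A^!)\bigr)\ge n/\rho_N$.*
2. *If $n\ge2$ and $A$ has finite Gelfand–Kirillov dimension and finite complexity, then $N=3$ and $n=2$.*

*Proof.* By 2.2.(1), $p_A$ is of type $(N,n)$. If $s\max(\gamma(A),\gamma(A^!))<1$, then $p_A$ and its inverse $h_A$ both converge for $|t|<s$, so $p_A$ has no zero there. Thus (1) follows from 3.3, and (2) follows from 3.6. ∎

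Both growth rates are at most $n$, so the bound in (1) is asymptotically sharp as $N\to\infty$. No bound of this kind holds for $N=2$.

## 5. The classification

**5.1. Theorem.** *Let $A$ be an $N$-Koszul algebra over any field, $N\ge3$, of infinite global dimension, finite Gelfand–Kirillov dimension and finite complexity. Then exactly one of the following holds.*

1. *$A\cong k[x]/(x^N)$.*
2. *$N=3$, $n=2$, and $j_m=3$ for all $m\ge3$. Then $A$ has Gelfand–Kirillov dimension $2$, complexity $1$, and*
$$h_A(t)=\frac{1-t^3}{(1-t)^2(1-t^2)}.$$
3. *$N=3$, $n=2$, and $j_m=m+1$ for all $m\ge3$. Then $A$ has Gelfand–Kirillov dimension $1$, complexity $2$, and*
$$h_A(t)=\frac{(1-t^3)^2}{(1-t)^2(1-t^2)}.$$

*All three cases occur.*

The case $n=1$ gives (1). By 4.1 we may otherwise assume $N=3$ and $n=2$. The Hilbert series follow from the values of $j_m$ by 2.2.(1), and examples are given in 6.1. So it remains to determine the $j_m$, which we do in 5.2–5.8.

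**5.2. Notation.** We may assume that $k$ is algebraically closed. The letters $x,y$ always denote a basis of $V$. Put
$$r=j_3=\dim R,\qquad c=2r-j_4.$$
Let $R'$ and $R''$ be the smallest subspaces of $V^2$ with $R\subset VR'$ and $R\subset R''V$. Put
$$Q=R'\cap R'',\qquad Q_m=\bigcap_iV^iQV^{m-2-i}.$$
An element $\omega\in J_4$ will be written as
$$\omega=\omega_xx+\omega_yy=x\omega^x+y\omega^y,$$
where all four coefficients lie in $R$. We shall use two facts repeatedly.

1. *Let $uv\in R$ and $vu'\in R$, with $u,u'\in V^2$ and $v\in V$. Let $s,s'\subset V$ be the smallest subspaces with $u\in Vs$ and $u'\in s'V$. Then $svs'\subset R$.* This follows by applying 2.2.(2) to $uvu'$ and contracting the two outer factors.
2. *$R$ does not contain all five words $xxx,\ xxy,\ xyx,\ yxx,\ yxy$.* Otherwise $J_m$ would contain all words avoiding $yy$, and $j_m$ would grow exponentially.

**5.3. Lemma.** *We have $j_m\ge3$ for all $m\ge3$, and $c<8-r$.*

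*Proof.* Fix a monomial order on $T(V^*)$. Then $j_m$ is the number of normal words of length $m$ for $A^!$. A normal word of length $m+1$ is determined by its prefix and suffix of length $m$, and both are normal.

We claim that $j_m\le2$ implies $j_{m+1}\le j_m$, for $m\ge2$. This is clear if $j_m=1$. Let $u,u'$ be the two normal words of length $m$. The pair $(u,u)$ can occur as prefix and suffix only if $u$ is a power of a letter.

- If neither word is a power, only the two mixed pairs can occur.
- If both are powers, no mixed pair occurs.
- If only $u=\xi^m$ is a power, the two mixed pairs require $u'=\xi^{m-1}\eta$ and $u'=\eta\xi^{m-1}$ respectively. So at most one of them occurs.

This proves the claim. Hence, if some $j_m\le2$, the sequence is eventually constant with value $j\in\{1,2\}$. By 2.2.(1), $p_A(t)$ then tends to an element of $\mathbb Z+j/3$ as $t\to1^-$. But this limit is $1/\dim A$, which lies in $[0,\frac17]$. This contradiction proves the first assertion.

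From $p_A=1-2t+rt^3-j_4t^4+O(t^6)$ we get
$$a_3=8-r,\qquad a_4=2a_3-c,\qquad a_5=4(a_3-c).$$
So $c\le a_3$. If equality holds, then $h_A=1+2t+4t^2+a_3t^3+a_3t^4$. This polynomial has no zero in the open unit disc, because $p_A$ converges there. Its leading coefficient must therefore be 1, and all its roots lie on the unit circle. It is then palindromic, but $1+2t+4t^2+t^3+t^4$ is not. ∎

**5.4. Lemma.** *Suppose that $Vu\subset R$ for some nonzero $u\in V^2$. Then 5.1.(2) or 5.1.(3) holds.*

*Proof.* Let $s$ and $s_1$ be the smallest subspaces of $V$ with $u\in sV$ and $R'\subset Vs_1$. We have $u\in R'$. Also $Ru\subset RV^2\cap V^2R$, so 2.2.(2) gives
$$R's\subset R,\qquad\text{and hence}\qquad s_1s\subset R'.\tag1$$
If $s=V$, then (1) forces $s_1=V$ and $R=V^3$, contrary to 5.2.(2). So $s=kx$.

If $u=xy$, then $R$ contains $xxy$ and $yxy$. By (1) it contains successively $xyx$, $yxx$ and $xxx$, again contrary to 5.2.(2). So we may take $u=xx$.

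If $xxy\in R$ for some $y\notin kx$, then $xyx\in R$ by (1), and $yxy\in R$ by 5.2.(1). This is again excluded. Now 5.2.(1), applied to $xxx$ and to any $xu'\in R$, gives $u'\in xV$. Therefore
$$R\cap xV^2=k\,xxx.\tag2$$

By (1) and (2) we have $R'\cap xV=k\,xx$ and $r\le1+\dim R'$. Since $r\ge3$, we have $\dim R'\ge2$. If $R'\not\subset Vx$, then $s_1=V$ and so $Vx\subset R'$. Hence either $R'=Vx$, or $R'=\langle xx,yx,yy\rangle$ for a suitable $y$.

In the first case $r=3$ and $R\subset V^2x$. So $J_m\subset Rx^{m-3}$, and $j_m=3$ by 5.3.

In the second case $R$ strictly contains $R'x$, so $r=4$. By (2),
$$R=R'x\oplus k\rho,\qquad\rho=yyy+x(\lambda yx+\mu yy).$$
If $\lambda=\mu=0$, then $J_m$ is spanned by the words $y^ix^{m-i}$, and $j_m=m+1$.

Suppose that $(\lambda,\mu)\ne(0,0)$. Every element of $R$ has the form
$$\kappa(y+\mu x)yy+(\kappa\lambda xy+u')x,\qquad\kappa\in k,\ u'\in R'.\tag3$$
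Let $\omega\in J_4$. Applying (3) to $\omega^x$ and $\omega^y$ gives $\omega_y=z(y+\mu x)y$ for some $z\in V$. But $\omega_y$ is itself of the form (3). If $\omega_y\ne0$, then $\kappa\ne0$. This forces $\lambda=0$, because $xy\notin R'$, and then $\mu=0$, by comparing the middle factors. So $\omega_y=0$.

Thus $J_4\subset Rx$ and $j_4\le4$. Then $c\ge4=8-r$, contrary to 5.3. ∎

The same lemma applies to the opposite algebra. So from now on we may assume:

$(*)$ *There is no nonzero $u\in V^2$ with $Vu\subset R$ or $uV\subset R$.*

**5.5. Lemma.** *$\dim Q\ge3$.*

*Proof.* Suppose that $\dim Q\le2$, and put $R_0=R\cap Q_3$. By the definition of $Q$ we have $J_m\subset VQ_{m-2}V$ for $m\ge4$. In particular
$$0\ne J_6\subset V(R_0V\cap VR_0)V.$$
If $\dim R_0\le1$, this forces $R_0=k\,xxx$ for some $x$. Then $J_6\subset Vx^4V$, and $(*)$ gives $j_6\le1$, contrary to 5.3. Thus $\dim Q_3\ge\dim R_0\ge2$, and $\dim Q=2$.

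The projective line $\mathbb P(Q)$ lies on the quadric of decomposable tensors, or is a secant, or is a tangent. So $Q$ has one of the forms
$$uV,\qquad Vu,\qquad\langle u_1v_1,\,u_2v_2\rangle,\qquad\langle u_1v_1,\,u_1v_2+u_2v_1\rangle,$$
where $u\in V$, and $(u_1,u_2)$, $(v_1,v_2)$ are bases of $V$.

- In the first two cases $R_0=Q_3$ is $uuV$ or $Vuu$, contrary to $(*)$.
- In the third, $Q_3$ consists of the sums $\sum u_iv_iz_i$ with $v_iz_i\in Q$. So $\dim Q_3\ge2$ forces $\{kv_1,kv_2\}=\{ku_1,ku_2\}$.
- In the fourth, $Q_3$ consists of the elements $u_1(v_1z_1+v_2z_2)+u_2v_1z_2$ with $v_1z_2$ and $v_1z_1+v_2z_2$ in $Q$. So $Q_3\ne0$ forces $kv_1=ku_1$.

Hence $Q$ is one of
$$\langle xx,yy\rangle,\qquad\langle xy,yx\rangle,\qquad\langle xx,\,xy+\lambda yx\rangle\quad(\lambda\ne0).$$
In each case $\dim Q_m=2$ for all $m\ge2$, and so $Q_3\subset R$.

We claim that $W=RV\cap VQ_3$ has dimension at most 2. In the first two cases $Q_3$ is spanned by two words $q_1,q_2$ with different last letters. If $z_1q_1+z_2q_2\in RV$, then each summand lies in $RV$, and $(*)$ confines each $z_i$ to a line.

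In the third case $Q_3$ is spanned by $xxx$ and $\theta=xxy+\lambda xyx+\lambda^2yxx$. If $z\,xxx+z'\theta\in RV$, then $z'xx\in R$, so $z'\in kx$. If moreover $z'=0$, then $z\in kx$. This proves the claim.

Since $Q_4\subset W$, we get $W=Q_4$. By symmetry $VR\cap Q_3V=Q_4$. Therefore $J_5\subset Q_4V\cap VQ_4=Q_5$, and $j_5\le2$, contrary to 5.3. ∎

**5.6. Lemma.** *Neither $R'$ nor $R''$ equals $V^2$.*

*Proof.* By symmetry it suffices to treat $R'$. Suppose that $R'=V^2$. By 5.3 we have $c\le3$: if $r=3$ then $c=6-j_4\le3$, and if $r\ge4$ then $c<8-r\le4$.

Let $Z$ be the image of $RV$ in $V^4/VR=V\otimes A_3$. Its dimension is $c$. Define
$$\alpha:R\to Z\otimes V^*=\operatorname{Hom}(V,Z),\qquad\alpha(\rho)(v)=[\rho v],$$
and let $\beta:V^*\otimes Z\to A_3$ be contraction with the first factor. Write $\xi\cdot\rho\in V^2$ for the contraction of $\xi\in V^*$ with the first factor of $\rho$. Then the composite
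$$V^*\otimes R\xrightarrow{\ 1\otimes\alpha\ }V^*\otimes Z\otimes V^*\xrightarrow{\ \beta\otimes1\ }A_3\otimes V^*$$
sends $\xi\otimes\rho$ to the map $v\mapsto[(\xi\cdot\rho)v]$. So it factors through $V^2$, and its kernel has dimension at least $2r-4$.

The map $\alpha$ is injective by $(*)$, and $\beta$ is surjective because $R'=V^2$. Put $K=\ker\beta$. The kernel of the composite embeds in $K\otimes V^*$, which has dimension
$$2(2c-8+r)=2r-4+4(c-3).$$
Hence $c=3$, $\dim K=r-2$, and $K\otimes V^*\subset V^*\otimes\alpha(R)$. If $Z_0\subset Z$ is the smallest subspace with $K\subset V^*\otimes Z_0$, it follows that
$$Z_0\otimes V^*\subset\alpha(R).\tag1$$
Since $c<8-r$, we have $r=3$ or $r=4$.

Let $r=4$, so that $\dim K=2$. We cannot have $K=V^*\otimes z$, because a nonzero element of $V\otimes A_3$ has a nonzero contraction. So $\dim Z_0\ge2$. By (1), $\dim Z_0=2$ and $\alpha(R)=Z_0\otimes V^*$. But $Z$ is spanned by the values $\alpha(\rho)(v)$. So $Z=Z_0$, contrary to $c=3$.

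Let $r=3$. Choose $0\ne z\in Z_0$, and $\xi\in V^*$ with $b=\beta(\xi\otimes z)\ne0$. By (1), for each $\eta\in V^*$ there is $\rho_\eta\in R$ with $\alpha(\rho_\eta)=z\otimes\eta$. Then
$$[(\xi\cdot\rho_\eta)v]=\eta(v)\,b\quad\text{in }A_3.$$
So the elements $\xi\cdot\rho_\eta$ form a plane $S\subset V^2$, and the map $SV\to A_3$ has rank one. Its kernel $R\cap SV$ has dimension 3, so $R\subset SV$. Thus $\dim R''\le2$, contrary to 5.5. ∎

By 5.5 and 5.6 we now have $R'=R''=Q=\ker\varphi$ for a nonzero bilinear form $\varphi$ on $V$. In particular $J_m\subset Q_m$ for $m\ge3$.

**5.7. Lemma.** *The form $\varphi$ is not the square of a linear form.*

*Proof.* Otherwise $Q=\langle xx,xy,yx\rangle$ for some $x$ and any $y\notin kx$. Then $Q_3$ is spanned by the five words in 5.2.(2). The subspaces
$$U=\{u:ux\in R\},\qquad U'=\{u':xu'\in R\}$$
of $Q$ have dimension at least $r-2\ge1$. Let $s,s'$ be the smallest subspaces of $V$ with $U\subset Vs$ and $U'\subset s'V$. By 5.2.(1) we have $sxs'\subset R$, so $s$ and $s'$ are lines by $(*)$.

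For $\omega\in J_4\subset Q_4$ we have $\omega_y\in Ux$ and $\omega^y\in xU'$, since $yy$ does not occur in $\omega$.

Suppose that $s\ne kx$. We may take $s=ky$. Then $U=k\,xy$. Hence $yx\in U'$, so $s'=ky$ and $U'=k\,yx$. If $\omega_y=\omega^y=0$, then $\omega=xux$ with $u\in U\cap U'=0$. Therefore $j_4\le2$.

Suppose that $s=kx$. Then $xs'\subset U'$, so $s'=kx$ and $xxx\in R$. By $(*)$ we get $U=U'=k\,xx$. If $\omega^y=0$, then $\omega_x$ and $\omega_y$ lie in $R\cap xV^2=k\,xxx$. So $\omega=xxxv$ with $xxv\in R$, that is, $\omega\in k\,xxxx$. Again $j_4\le2$.

Both cases contradict 5.3. ∎

**5.8. End of the proof of 5.1.** Choose $x\ne0$ with $\varphi(x,x)=0$. Let $\xi>\eta$ be the basis dual to $x,y$, and order words of equal length lexicographically. By 5.7 the leading word of $\varphi$ is $\xi\eta$ or $\eta\xi$. We treat the first case; the second is the same with the words reversed.

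The word $\xi\eta$ does not overlap itself. By the diamond lemma [3], the algebra $D=T(V^*)/(\varphi)$ has the basis $\eta^a\xi^b$. So $\dim Q_m=\dim D_m=m+1$, and $r\le4$.

If $r=4$, then $R=Q_3$. Hence $J_m=Q_m$ and $j_m=m+1$ for $m\ge3$.

If $r=3$, then $A^!$ agrees in degrees $\ge3$ with $D/(g)$ for a nonzero $g\in D_3$. Let $\eta^i\xi^{3-i}$ be the leading word of $g$. The algebra $D/(g)$ is spanned by the words $\eta^a\xi^b$ with $a<i$ or $b<3-i$. There are three of these in each degree $m\ge3$. So $j_m\le3$, and $j_m=3$ by 5.3. ∎

**5.9. Corollary.** *Let $A$ be an $N$-Koszul algebra, $N\ge3$, of finite complexity. If $A$ is finite dimensional, then $A\cong k[x]/(x^N)$.*

*Proof.* The identity $h_Ap_A=1$ shows that $p_A$ is not a polynomial. So the global dimension is infinite, and 5.1 applies. ∎

## 6. Examples and remarks

**6.1. Examples.** By [2], an algebra defined by a set of words of length $N$ is $N$-Koszul if and only if the following holds: whenever two of the relations overlap, every subword of length $N$ of the resulting word is a relation.

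This condition is satisfied by $k[x]/(x^N)$ and by
$$k\langle x,y\rangle/(x^3,\,x^2y,\,xy^2),\qquad k\langle x,y\rangle/(x^3,\,x^2y,\,xy^2,\,y^3).$$
For the last two algebras, $J_m$ is spanned by the words $x^{m-b}y^b$ with $b\le2$ and with $b\le m$ respectively. So they realize 5.1.(2) and 5.1.(3).

**6.2. The hypotheses.** Neither growth hypothesis in 5.1 can be dropped. By 6.1, the algebras $T(V)/(V^N)$ and $k\langle x,y\rangle/(x^N)$ are $N$-Koszul of infinite global dimension for every $N$. The first is finite dimensional and has $j_m=n^m$. The second has bounded Betti numbers and exponential growth.

For algebras of polynomial growth and infinite complexity, our only result is the inequality 4.1.(1).

**6.3. Intermediate growth.** In 3.6, polynomial bounds cannot be replaced by subexponential ones. In fact the two exceptional types come from algebras. The positive parts of the affine Lie algebras $A_1^{(1)}$ and $A_2^{(1)}$, in the principal grading [12], have components of dimensions $2,1,2,1,\dots$ and $3,3,2,3,3,2,\dots$. The inverses of the Hilbert series of their enveloping algebras are
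$$\Theta_4(t)\qquad\text{and}\qquad\Theta_3(t)\Big/\prod_{m\ge1}(1-t^{3m}),$$
which are of types $(4,2)$ and $(3,3)$.

We do not know whether there is an $N$-Koszul algebra of one of these two types such that both it and its dual grow subexponentially. If there is one, 3.4 shows that $p_A/\Theta_N$ is a power series in $t^N$.
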